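\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\pdim}{pdim}

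\begin{document}

\title[Support varieties of rings]{Every cone is stably the support variety of a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the realizability problem for the cohomological support variety of a ring, up to a linear factor: for every closed cone $V$ there is an Artinian Gorenstein ring whose support variety is $V\times\Aff^m$.

For monomial ideals we prove Murphy's law. Every affine variety defined over $\ZZ$ occurs, up to a smooth surjection, as an open part of the support variety of a monomial ring. The construction rests on the monodromy of a local system.

We also give a standard graded algebra that has a central element of degree two in its homotopy Lie algebra, but no embedded deformation.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\kk[x_1,\dots,x_d]$ be a polynomial ring over a field, let $\mf$ be the ideal of the variables, and let $R=S/\af$ with $\af\subseteq\mf^2$. Fix $f_1,\dots,f_n\in\af$ whose classes form a basis of $\af/\mf\af$. For a point $a\in\Aff^n=\bar\kk^n$ put $f_a=\sum a_if_i$. The \emph{cohomological support variety} of a nonzero finitely generated $R$-module $M$ is
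\[
\V_R(M)=\{0\}\cup\{a\in\Aff^n : \pdim_{S/(f_a)}M=\infty\}.
\]
Here scalars are extended to $\bar\kk$, and projective dimensions are taken locally at $\mf$. This set is a closed cone. It was introduced by Avramov \cite{Av89a} for complete intersections, and by Jorgensen \cite{Jo} and Pollitz \cite{Po21} in general. The variety $\V(R):=\V_R(R)$ is an invariant of the ring, and it is the origin exactly when $R$ is a complete intersection \cite{Po19}.

The \emph{realizability problem} asks which cones are support varieties, see \cite{BGP1} and \cite[Question 1]{FFK}. For modules over a complete intersection all cones occur \cite{AI,Be}. Recent work concentrates on the variety $\V(R)$ itself, of which few examples have been computed. Briggs, Grifo and Pollitz showed that it is the whole space for Golod rings other than hypersurfaces \cite{BGP1}. They also showed that it is a coordinate subspace or a union of two hyperplanes if $\af$ is generated by at most five monomials \cite{BGP2}. Gintz \cite{Gi} found monomial ideals for which it is not a union of linear spaces. Fagerstrom, Faur, Katz, Mohana Sundaram, Stern and Watson \cite{FFK} classified the case of six monomials, and gave families in which the codimension or the number of components is unbounded.

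We show that, apart from a linear factor, $\V(R)$ is subject to no restriction. For every closed cone $V$ defined over $\kk$ there is an Artinian Gorenstein $\kk$-algebra with $\V(R)=V\times\Aff^m$ (Theorem~\ref{thm:cone}). The factor $\Aff^m$ cannot be dropped. For a monomial ring, $\V(R)$ is defined over the prime field and is stable under rescaling the variables, so the same statement cannot hold. Nevertheless, these varieties obey Murphy's law in the sense of Vakil \cite{Va}: every affine variety defined over $\ZZ$ occurs in one of them, up to a smooth surjection (Theorem~\ref{thm:monomial}).

The monomial construction has a parallel in Katth\"an's non-Golod ring \cite{Ka}. He kills products in the Koszul homology by adding generators that divide least common multiples, and the discrepancy between two such cancellations survives as a Massey product. Support varieties are governed by the same operations. Katth\"an's basic configuration of five generators can be read as a path with three edges, along which the Massey product carries one end to the other. We work with an arbitrary finite simplicial complex, and we arrange that transport around a closed loop depends on the point $a$. In this way $\V(R)$ becomes a jump locus for the cohomology of local systems.

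In our third result, too, a binary operation is killed while a ternary one survives. An embedded deformation of $R$ produces a central element in the degree two part $\pi^2(R)$ of the homotopy Lie algebra, and Avramov asked about the converse \cite[Problem 4.3]{Av89b}. The converse holds for monomial ideals \cite{BGP2}. It fails for local rings in general by an example of Dupont, for which we refer to the account in \cite{BGP2}. Theorem~\ref{thm:central} gives a standard graded counterexample over every field. We are not aware of an earlier one.

Section~\ref{sec:prelim} sets up the twisted Koszul complex, which is our only tool for computing support varieties. The three theorems are proved in Sections~\ref{sec:cone}, \ref{sec:monomial} and~\ref{sec:central}. Section~\ref{sec:how} describes the resemblance to Katth\"an's example, and Section~\ref{sec:remarks} records what remains open.

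\section{Preliminaries}\label{sec:prelim}

\subsection{The twisted Koszul complex}
Let $M$ be a finitely generated $S$-module and let $f\in\mf^2$ annihilate $M$. Let $\Lambda$ be the exterior algebra over $\kk$ on $e_1,\dots,e_d$, and let $\iota_i$ be the contraction dual to $e_i$. Write $f=\sum x_ig_i$ and put $\sigma=\sum g_ie_i$. For $f=0$ we always take $\sigma=0$. Define
\[
K_f(M)=(M\otimes_\kk\Lambda,\ D),\qquad D=\sum x_i\iota_i+\sigma\wedge(-).
\]
Since $D^2=f$ acts as zero, this is a $\ZZ/2$-graded complex. Its homology is killed by $\mf$, because $De_i+e_iD=x_i$. Hence
\[
h_f(M):=\dim_\kk H(K_f(M))
\]
is finite. The following facts are standard.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $f\ne0$, then $h_f(M)$ does not depend on $\sigma$, and it is zero if and only if $\pdim_{S/(f)}M<\infty$. If $f=0$, it is the sum of the Betti numbers of $M$ over $S_\mf$.
\item In a short exact sequence of modules killed by $f$, each of the three values of $h_f$ is at most the sum of the other two.
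\item If $(M,f)$ and $(M',f')$ involve disjoint sets of variables, then $K_{f+f'}(M\otimes_\kk M')=K_f(M)\otimes_\kk K_{f'}(M')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\neq0$, Tate's resolution of $\kk$ over $S/(f)$ is obtained from the Koszul complex by adjoining one divided power variable that kills $\sigma$ \cite{Ta}. After tensoring with $M$, it agrees in degrees $\ge d$ with the periodic complex $K_f(M)$. So $h_f(M)$ is the sum of the dimensions of $\Tor^{S/(f)}_i(M,\kk)$ and $\Tor^{S/(f)}_{i+1}(M,\kk)$ for any $i>d$. For $f=0$ we get the usual Koszul complex. This proves (1). Part (2) follows from the long exact sequence, and (3) from the definition.
\end{proof}

For an $R$-module $M$ we abbreviate $h_a(M)=h_{f_a}(M\otimes_\kk\bar\kk)$. If $M_\mf\neq0$, then $\V_R(M)=\{a : h_a(M)\ne0\}$.

Filtering $K_f(M)$ by exterior degree gives a spectral sequence that starts with the Koszul homology of $M$. Its first differential is the product with the class $[\sigma]$. Up to sign, the later ones are given by the Massey products $\langle[\sigma],\dots,[\sigma],-\rangle$. Thus $a\notin\V(R)$ means that these operations cancel all of the Koszul homology of $R$.

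\subsection{Twisted Koszul complexes of cubes}
A \emph{cube} is a finitely generated $\ZZ^m$-graded module $N=\bigoplus_{U\subseteq[m]}N_U$ over $S[w_1,\dots,w_m]$ that is concentrated in squarefree degrees. Here $S$ has degree zero and $w_j$ has the $j$-th unit vector as its degree. If $f\in\mf^2$ kills $N$, let $\Tot_f(N)$ be $\bigoplus_UK_f(N_U)$, with the differential given on the summand of $U$ by
\begin{equation}\label{eq:tot}
(-1)^{\#U}D+\sum_{j\notin U}(-1)^{\#\{i\in U\,:\,i<j\}}w_j .
\end{equation}
The second term is the simplicial coboundary. The next lemma is a twisted relative of Hochster's formula.

\begin{lemma}\label{lem:cube}
Let $b_1,\dots,b_m\in\kk$ be nonzero. Then $K_{f+\sum b_jw_j^2}(N)$ is isomorphic to a direct sum of $2^m$ copies of $\Tot_f(N)$, up to shifts of parity and naturally in $N$.
\end{lemma}

\begin{proof}
Let $\varepsilon_j$ be the exterior variable belonging to $w_j$, and let $\theta_j$ be the sum of the contraction dual to $\varepsilon_j$ and the multiplication by $b_j\varepsilon_j$. The differential of the twisted Koszul complex is $D+\sum w_j\theta_j$. The $\theta_j$ anticommute with $D$ and with each other, and they are invertible because $\theta_j^2=b_j$.

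Let $\Phi$ act on the part with coefficients in $N_U$ as the product of the $\theta_j$ with $j\in U$, in increasing order. Since $w_jN_U=0$ for $j\in U$, conjugation by $\Phi$ turns the differential into \eqref{eq:tot}. That operator does not involve the $\varepsilon_j$, whose exterior algebra has dimension $2^m$.
\end{proof}

\section{Realization of arbitrary cones}\label{sec:cone}

\begin{theorem}\label{thm:cone}
Let $\kk$ be a field and let $V\subseteq\Aff^r$ be the zero set of homogeneous polynomials over $\kk$ of positive degree. Then there are an Artinian Gorenstein local $\kk$-algebra $R$ and an integer $m$ such that
\[
\V(R)=V\times\Aff^m\subseteq\Aff^{r+m}.
\]
\end{theorem}

We store a module inside a ring, in the manner of Gulliksen's use of trivial extensions \cite{Gu}. The point to check is that the new relations have no influence on the support.

Let $A=S/\af$, with $f_1,\dots,f_n$ as before. Let $R=R_0\oplus\dots\oplus R_e$ be a graded ring with $R_0=A$. Assume that $R$ is generated over $A$ by elements $y_1,\dots,y_q\in R_1$ whose classes form a basis of $R_1/\mf R_1$. Write $R=S[y]/\af'$ and $\mf'=\mf+(y)$. The ideal $\af'$ is graded by the degree in $y$. Its part of degree zero is $\af$, and its part of positive degree lies in $\mf'\cdot(y)$. So we can choose minimal generators of $\af'$ consisting of $f_1,\dots,f_n$ and $m$ further elements of $\mf'\cdot(y)$. We write the points of $\Aff^{n+m}$ accordingly as $(a,b)$.

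\begin{lemma}\label{lem:store}
For all $(a,b)$ we have
\[
h_a(R_1)-\sum_{j\ne1}h_a(R_j)\ \le\ 2^{-q}\,h_{(a,b)}(R)\ \le\ \sum_jh_a(R_j).
\]
\end{lemma}

\begin{proof}
The element $F$ of $\af'$ belonging to $(a,b)$ is congruent to $f_a$ modulo $\mf'\cdot(y)$. So we can choose the element $\sigma$ for $F$ to be congruent, modulo $(y)$, to the one for $f_a$. Filter $R$ by the ideals $R_{\ge j}$. The quotients $R_j$ are killed by $(y)$. Hence $K_F(R_j)$ is the tensor product of $K_{f_a}(R_j)$ with an exterior algebra on $q$ generators with zero differential, and $h_F(R_j)=2^qh_a(R_j)$. Both inequalities now follow from Lemma~\ref{lem:basic}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $A=\kk[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2)$. By the realizability theorem for complete intersections \cite{AI} (see also \cite{Be}), there is a nonzero finitely generated $A$-module $M$ with $\V_A(M)=V$. Put $L=M\oplus A^2$, $L^*=\Hom_A(L,A)$ and $N=L\oplus L^*$. As $A$ is self-injective, the symmetric pairing
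\[
N\times N\to A,\qquad\big((\ell,\lambda),(\ell',\lambda')\big)\mapsto\lambda(\ell')+\lambda'(\ell)
\]
is perfect. It is also surjective. We use it as the multiplication $R_1\times R_1\to R_2$ of the graded ring
\[
R=R_0\oplus R_1\oplus R_2=A\oplus N\oplus A .
\]
This ring is Artinian, local, and generated over $A$ by $R_1$. The projection onto $R_2$ induces an isomorphism $R\cong\Hom_A(R,A)$, so $R$ is Gorenstein.

Since $M\oplus A^4$ is a summand of $N$, Lemma~\ref{lem:store} gives
\[
h_a(M)\le2^{-q}h_{(a,b)}(R)\le h_a(M)+h_a(M^*)+6h_a(A).
\]
If $a\in V$, the left side is positive, so $(a,b)\in\V(R)$ for all $b$.

Suppose that $a\notin V$. Then $a\ne0$ and $h_a(M)=0$. Also $h_a(A)=0$, because $A$ is the quotient of $S/(f_a)$ by a regular sequence. The module $M^*$ is the Matlis dual of $M$, so it has finite injective dimension over $S/(f_a)$. This ring is Gorenstein, hence $M^*$ has finite projective dimension over it and $h_a(M^*)=0$. Thus $(a,b)\notin\V(R)$ for all $b$.
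\end{proof}

\begin{remark}
Some stabilization is necessary. By \cite{BGP1}, if $R$ is Cohen--Macaulay and not a complete intersection, then $\dim\V(R)$ exceeds the complete intersection defect of $R$, which is at least one. So the support variety of an Artinian ring is never a line.
\end{remark}

\section{Murphy's law for monomial ideals}\label{sec:monomial}

For a monomial ideal we take the $f_i$ to be the minimal monomial generators. We write $\V^\circ(R)$ for the open subset of $\V(R)$ on which all coordinates are nonzero.

\begin{theorem}\label{thm:monomial}
Let $Z\subseteq\Aff^p$, $p\geq1$, be defined by polynomials with integer coefficients. There is a finite set of monomials with the following property. For every field $\kk$, if $R$ is the $\kk$-algebra defined by these monomials, then $\V^\circ(R)$ is isomorphic to an open subset of $Z\times\Aff^N$, for some $N$, that projects onto $Z$.
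\end{theorem}

All varieties are taken over $\bar\kk$ with their reduced structure, so we assume in this section that $\kk=\bar\kk$. The proof follows two lemmas.

Let $C$ be the boundary of a triangle with vertices $0,1,2$. A \emph{local system} on a simplicial complex is a functor from its poset of nonempty faces to finite-dimensional vector spaces, all of whose maps are isomorphisms. We first build a local system on $C$ out of monomial ideals. Put
\[
S_1=\kk[x_1,x_2,x_3,x_4,z],\qquad\af_1=(x_1x_2,\ x_2x_3,\ x_3x_4,\ x_4x_1,\ z^2).
\]
Let $\cf=(x_ix_j:1\le i<j\le4)$ and
\begin{align*}
\pf_1&=\cf+(z^2,zx_1),&\qf_2&=\cf+(x_4,z),\\
\pf_3&=\cf+(z^2,zx_3),&\qf_4&=\cf+(x_2,z).
\end{align*}
Then $\af_1\subseteq\pf_i\subseteq\qf_j$ for all $i,j$. We attach these ideals to the faces of $C$ by
\[
\bfr(0)=\pf_1,\qquad\bfr(01)=\qf_2,\qquad\bfr(1)=\bfr(12)=\bfr(2)=\pf_3,\qquad\bfr(02)=\qf_4 .
\]
An inclusion of faces gives an inclusion of ideals, and hence a surjection of quotient rings. The following computation is the heart of the construction.

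\begin{lemma}\label{lem:loop}
Let $f=a_1x_1x_2+a_2x_2x_3+a_3x_3x_4+a_4x_4x_1+a_5z^2$ with all $a_i\neq0$, and let $\Kc(G)=K_f(S_1/\bfr(G))$ for each nonempty face $G$ of $C$. Then $\Hc=H(\Kc)$ is a local system on $C$. The set of eigenvalues of its monodromy along $0\to1\to2\to0$ is $\{1,t\}$, where
\[
t=\frac{a_2a_4}{a_1a_3}.
\]
\end{lemma}

\begin{proof}
Put $P=\kk[x_1,\dots,x_4]$ and $g=f-a_5z^2$. Each of the four quotient rings is a cube $P/I\oplus z\,P/I'$ with $I\subseteq I'$. By Lemma~\ref{lem:cube}, its twisted Koszul complex consists of two copies of the total complex of the surjection $K_g(P/I)\to K_g(P/I')$. This total complex is naturally quasi-isomorphic to the kernel $K_g(I'/I)$.

Write $\rho_i=x_i\kk[x_i]\subset P/\cf$. The module $I'/I$ is $\rho_1$ for $\pf_1$ and $\rho_3$ for $\pf_3$. It is $N_2=P/(\cf,x_4)$ for $\qf_2$ and $N_4=P/(\cf,x_2)$ for $\qf_4$. So it suffices to study $K_g$ on the cycle of inclusions
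\begin{equation}\label{eq:cycle}
\rho_1\hookrightarrow N_2\hookleftarrow\rho_3\hookrightarrow N_4\hookleftarrow\rho_1 .
\end{equation}

Choose $\sigma=(a_1x_2+a_4x_4)e_1+(a_2x_2+a_3x_4)e_3$. Then $D=\sum x_i\gamma_i$, where
\[
\gamma_1=\iota_1,\quad\gamma_2=\iota_2+a_1e_1+a_2e_3,\quad\gamma_3=\iota_3,\quad\gamma_4=\iota_4+a_4e_1+a_3e_3 .
\]
With indices taken modulo $4$, these operators on $\Lambda$ satisfy
\[
\gamma_i^2=0,\qquad\gamma_i\gamma_{i+1}+\gamma_{i+1}\gamma_i=a_i,\qquad\gamma_i\gamma_{i+2}+\gamma_{i+2}\gamma_i=0 .
\]
In particular, $\ker\gamma_i=\operatorname{im}\gamma_i$ has dimension $8$. It follows that $H(K_g(\rho_i))=x_i\ker\gamma_i$.

The cokernel of each map in \eqref{eq:cycle} has the form $\kk[x_i,x_{i+1}]/(x_ix_{i+1})$. This is an extension of $\kk$ by $\rho_i\oplus\rho_{i+1}$, and the connecting map for $K_g$ is
\[
\Lambda\to\ker\gamma_i\oplus\ker\gamma_{i+1},\qquad\lambda\mapsto(\gamma_i\lambda,\gamma_{i+1}\lambda).
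\]
It is injective because $a_i\ne0$, and so it is bijective by counting dimensions. Hence the cokernels have no twisted homology, and all maps in \eqref{eq:cycle} induce isomorphisms.

We now compute the monodromy. Let $u\in\ker\gamma_1$ and $\lambda=\gamma_2u/a_1$. Then $\gamma_1\lambda=u$ and $\gamma_2\lambda=0$, so in $K_g(N_2)$ we have $D(1\otimes\lambda)=x_1u+x_3\gamma_3\lambda$. Thus transport through $N_2$ sends $u$ to $-\gamma_3\gamma_2u/a_1$. In the same way, transport through $N_4$ sends $v\in\ker\gamma_3$ to $-\gamma_1\gamma_4v/a_3$. The monodromy on $\ker\gamma_1$ is therefore
\[
\mu=\frac{\gamma_1\gamma_4\gamma_3\gamma_2}{a_1a_3}.
\]
Let $E=\ker\gamma_1\cap\ker\gamma_3$, a subspace of dimension $4$. For $u\in E$ we have $\gamma_3\gamma_2u=a_2u$ and $\gamma_1\gamma_4u=a_4u$, so $\mu u=tu$. For arbitrary $u\in\ker\gamma_1$, the identity $\gamma_3\gamma_4\gamma_3=a_3\gamma_3$ gives
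\[
\gamma_3\mu u=-\gamma_1\gamma_3\gamma_2u/a_1=\gamma_3\gamma_1\gamma_2u/a_1=\gamma_3u .
\]
So $\mu$ induces the identity on the nonzero space $\ker\gamma_1/E$.
\end{proof}

The second lemma is a relative version of a known way to prescribe cohomology jump loci, see Wang \cite{Wa}.

\begin{lemma}\label{lem:space}
Let $P_1,\dots,P_c\in\ZZ[t_1^{\pm1},\dots,t_s^{\pm1}]$. There are a finite simplicial complex $X$, a subcomplex $Y$, and simplicial maps $\varphi_1,\dots,\varphi_s\colon X\to C$ with the following property. For local systems $\Hc_1,\dots,\Hc_s$ on $C$ over an algebraically closed field, with monodromies $\mu_1,\dots,\mu_s$, we have
\[
H^*\Big(X,Y;\ \bigotimes_i\varphi_i^*\Hc_i\Big)\ne0
\]
if and only if the $P_j$ have a common zero $(\lambda_1,\dots,\lambda_s)$ in which each $\lambda_i$ is an eigenvalue of $\mu_i$.
\end{lemma}

\begin{proof}
Let $T$ be the $s$-dimensional torus and $O=\ZZ[\pi_1T]=\ZZ[t_1^{\pm1},\dots,t_s^{\pm1}]$. Then $\pi_2(T\vee S^2)\cong O$. Let $X_j$ be obtained from $T\vee S^2$ by attaching a $3$-cell along $P_j$. The cellular chain complex of the universal cover of $X_j$, relative to that of $T$, is $O\xrightarrow{P_j}O$.

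Let $(X,Y)$ be the product of the pairs $(X_j,T)$, and let $\varphi\colon\pi_1X=(\ZZ^s)^c\to\ZZ^s$ be the sum map. The relative chain complex of the covering belonging to $\varphi$ is the tensor product over $O$ of the complexes above. This is a shift of the Koszul complex on $P_1,\dots,P_c$. Hence, for a finite-dimensional module $L$ over $\kk\otimes O$, the cohomology $H^*(X,Y;L)$ is the Koszul cohomology of the $P_j$ on $L$. It is nonzero exactly when the $P_j$ have a common zero in the support of $L$. If $L$ is the tensor product of the stalks of the $\Hc_i$, with $t_i$ acting by $\mu_i$, then this support consists of all tuples of eigenvalues.

Finally, replace $(X,Y)$ by a homotopy equivalent finite simplicial pair. The components of $\varphi$ are induced by continuous maps $X\to C$, and these can be taken to be simplicial after subdividing $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
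\emph{The equations.} Let $Z$ be defined by the polynomials $G_j$, and put $s=4p$. In the torus $\Gm^s$ with coordinates $u_i,v_i,u_i',v_i'$ for $1\le i\le p$, let $Z'$ be defined by
\[
G_j(u_1-v_1,\dots,u_p-v_p)=0,\qquad u_i+u_i'=1,\qquad v_i+v_i'=1 .
\]
No point of $Z'$ has a coordinate equal to $1$. Moreover, $Z'$ is isomorphic to the set of all $(x,v)\in Z\times\Aff^p$ with $v_i,\,x_i+v_i\notin\{0,1\}$ for all $i$. This is an open subset that projects onto $Z$. Apply Lemma~\ref{lem:space} to the equations of $Z'$ to obtain $X$, $Y$ and $\varphi_1,\dots,\varphi_s$.

\emph{The ideal.} Let $S$ be the tensor product of $s$ copies of $S_1$, and let $\af_0$ be the sum of the $s$ copies of $\af_1$. We write $\bfr_i(G)$ for the $i$-th copy of $\bfr(G)$. Let $\Gamma$ be the union of $X$ and the cone over $Y$ with a new apex $*$, and identify the vertex set of $\Gamma$ with $[m]$. For $U\subseteq[m]$ put
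\[
J_U=\begin{cases}
\af_0&\text{if }U\subseteq\{*\},\\
\sum_i\bfr_i\big(\varphi_i(U\setminus\{*\})\big)&\text{if }U\in\Gamma\text{ and }U\not\subseteq\{*\},\\
S&\text{if }U\notin\Gamma .
\end{cases}
\]
These monomial ideals increase with $U$. In $S[w_1,\dots,w_m]$ define
\[
\af=\af_0+(w_1^2,\dots,w_m^2),\qquad J=\af+\sum_UJ_U\prod_{j\in U}w_j .
\]
Then $N=S[w]/J$ is a cube with $N_U=S/J_U$. With $A=S[w]/\af$ and one more variable $y$, our ring is
\[
R=S[w,y]/\big(\af+yJ+(y^2)\big)=A\oplus yN .
\]
The monomials that define it do not depend on $\kk$.

\emph{The support.} Let $(a,b)$ be a point with no zero coordinate. Here $a$ lists the coefficients of the generators of $\af$, and $b$ those of the generators divisible by $y$. The ring $A$ has the tensor factor $\kk[w_1]/(w_1^2)$, whose twisted Koszul complex is exact by Lemma~\ref{lem:cube}. So $h_a(A)=0$, and Lemma~\ref{lem:store} yields $h_{(a,b)}(R)=2h_a(N)$.

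Let $f\in\af_0$ be the part of $f_a$ that lies in $S$. By Lemma~\ref{lem:cube}, we have $h_a(N)\ne0$ if and only if $\Tot_f(N)$ has nonzero homology. Separate the faces of $\Gamma$ that contain $*$ from the others. This exhibits $\Tot_f(N)$ as the total complex of the restriction map from the augmented cochains of $X$ to those of $Y$, both with coefficients in $U\mapsto K_f(S/J_U)$. The restriction is surjective, so $\Tot_f(N)$ is quasi-isomorphic to its kernel. By Lemma~\ref{lem:basic}(3), the kernel is
\begin{equation}\label{eq:relative}
\bigoplus_{U\in X\setminus Y}\ \bigotimes_{i=1}^s\Kc_i(\varphi_i(U)),
\end{equation}
with the differential \eqref{eq:tot}. Here $\Kc_i$ is the functor of Lemma~\ref{lem:loop} for the $i$-th block of coordinates of $a$.

We claim that each $\Kc_i$ can be replaced by its homology $\Hc_i$. Functors on the face poset of $C$ are representations of a quiver without relations, so $\Hc_i$ has a $\ZZ/2$-graded projective resolution $0\to\mathcal P_1\to\mathcal P_0\to\Hc_i\to0$. Lift $\mathcal P_0\to\Hc_i$ to the cycles of $\Kc_i$. The resulting map on $\mathcal P_1$ lands in the boundaries, so it lifts through the differential. We obtain natural quasi-isomorphisms
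\[
\Kc_i\longleftarrow\operatorname{cone}(\mathcal P_1\to\mathcal P_0)\longrightarrow\Hc_i .
\]
Tensor products over $\kk$ preserve quasi-isomorphisms. So does the formation of \eqref{eq:relative}, by the finite filtration according to $\#U$. This proves the claim, and shows that the homology of \eqref{eq:relative} is $H^*(X,Y;\bigotimes\varphi_i^*\Hc_i)$.

Let $t_i(a)$ be the ratio $t$ of Lemma~\ref{lem:loop} for the $i$-th block. By Lemmas~\ref{lem:loop} and~\ref{lem:space}, the point $(a,b)$ lies in $\V(R)$ if and only if $Z'$ contains a point $\lambda$ with $\lambda_i\in\{1,t_i(a)\}$ for all $i$. No point of $Z'$ has a coordinate equal to $1$, so
\[
\V^\circ(R)=\{(a,b)\in\Gm^n:(t_1(a),\dots,t_s(a))\in Z'\},
\]
where $n$ is the number of minimal generators of the ideal of $R$. The $t_i$ are part of a basis of the character lattice of $\Gm^n$. Therefore $\V^\circ(R)\cong Z'\times\Gm^{n-s}$, which is of the required form.
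\end{proof}

\begin{remark}
Taking for $Z$ an affine curve of positive genus, we obtain a monomial ring whose support variety has a component that is not unirational. Taking the equation $\ell=0$ for a prime number $\ell$, we obtain a monomial ideal for which $\V^\circ(R)$ is nonempty precisely in characteristic $\ell$.
\end{remark}

\section{A central element without a deformation}\label{sec:central}

An \emph{embedded deformation} of $R=S/\af$ is a presentation $\widehat R=R'/(g)$, where $R'$ is a complete local $\kk$-algebra and $g$ is a nonzerodivisor in the square of its maximal ideal. In this situation $R'$ is a quotient of $\widehat S$, and $g$ generates a free summand of the completed conormal module $\af/\af^2$. Such a summand in turn gives a central element of $\pi^*(R)$ in $\pi^2(R)=\Hom_\kk(\af/\mf\af,\kk)$, by Iyengar's theorem \cite{Iy}.

\begin{theorem}\label{thm:central}
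Let $\kk$ be a field, let $S=\kk[t,u,v,w,y_1,y_2]$, and let $\af$ be generated by $t^2,\ y_1^2,\ y_1y_2,\ y_2^2$ and
\[
g_1=uy_1,\qquad g_2=uy_2-ty_1,\qquad g_3=v^2y_1-twy_2,\qquad g_4=v^2y_2 .
\]
Let $R=S/\af$, and let $\chi\in\pi^2(R)$ take the value $1$ on $t^2$ and $0$ on the other seven generators. Then $\chi$ is central in $\pi^*(R)$. However, the completion of $\af/\af^2$ has no nonzero free summand, so $R$ has no embedded deformation.
\end{theorem}

\begin{proof}
We use the description of $\pi^*(R)$ by minimal models, see \cite{Av84} and \cite[\S7.2]{Av98}. A minimal model of $R$ is a free graded-commutative DG algebra resolution $S[X]\to R$ with decomposable differential. The space $\pi^{i+1}(R)$ is dual to the span of the variables of homological degree $i\ge0$, and the bracket is dual to the quadratic part of the differential. So it suffices to find a minimal model in which the variable $T$ with $\partial T=t^2$ occurs in no quadratic term.

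Let $B=\kk[\tau,\tau']/(\tau\tau')$. On $M=By_1\oplus By_2$ define two operators by
\[
\xi y_1=0,\quad\xi y_2=\tau y_1,\qquad\eta y_1=\tau'y_2,\quad\eta y_2=0 .
\]
They commute, so $M$ is a $B[\xi,\eta]$-module. The trivial extension $\widetilde R=B[\xi,\eta]\ltimes M$ is free over $B$. Put $A=\kk[t,u,v,w]/(t^2)$ and consider
\[
B[\xi,\eta]\to A,\qquad\tau\mapsto t,\quad\tau'\mapsto tw,\quad\xi\mapsto u,\quad\eta\mapsto v^2 .
\]
This map is a base change in $B$ followed by a flat map. Hence $A\otimes_{B[\xi,\eta]}\widetilde R=R$, and the higher Tor modules vanish.

Choose a minimal model of $\widetilde R$ that is homogeneous for the degree in $y$. Its part of degree zero is a minimal model of the hypersurface $B[\xi,\eta]$, namely $E=\kk[\tau,\tau',\xi,\eta][T_0]$ with $\partial T_0=\tau\tau'$. So the model is $E[y_1,y_2][X]$, where all variables in $X$ have positive degree in $y$.

Let $E'=\kk[t,u,v,w][T]$ with $\partial T=t^2$. The map above lifts to a map of DG algebras $E\to E'$ with $T_0\mapsto wT$. By the vanishing of Tor, $E'[y_1,y_2][X]$ is a resolution of $R$. Its differential is still decomposable, so it is a minimal model. Any monomial in the differential of a variable from $X$ has positive degree in $y$. If it contains $T$, it therefore contains $w$ as well as a factor from $\{y_1,y_2\}\cup X$. Such a monomial is at least cubic, and so $\chi$ is central.

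For the second claim, let $\psi\colon\af\to\widehat R$ be $S$-linear. We show that $\psi$ sends no generator to a unit. Put $\bar R=\widehat R/(t,u,v)=\kk[[w,y_1,y_2]]/(y_1,y_2)^2$. The identity
\begin{equation}\label{eq:syzygy}
v^2g_1-tw\,g_2-u\,g_3=wy_1\cdot t^2
\end{equation}
shows that $wy_1\psi(t^2)=0$ in $\bar R$. As $wy_1\ne0$ in $\bar R$, the element $\psi(t^2)$ is not a unit. Next, $y_1g_i\in(t,u,v)(y_1,y_2)^2$ for each $i$. So $y_1\psi(g_i)=0$ in $\bar R$, and $\psi(g_i)$ is not a unit. Finally,
\[
y_2\psi(y_1^2)=y_1\psi(y_1y_2)\qquad\text{and}\qquad y_2\psi(y_1y_2)=y_1\psi(y_2^2).
\]
Reading these equations modulo $\mf^2$, we see that the three remaining values have constant term zero.
\end{proof}

\section{Comparison with Katth\"an's example}\label{sec:how}

Katth\"an starts from three pairwise coprime monomials $m_a,m_b,m_c$, together with generators $m_{ab}$ and $m_{bc}$ dividing $m_am_b$ and $m_bm_c$. The last two kill two products, and the two resulting chains add up to a ternary Massey product \cite[Lemmas 2.4 and 2.5]{Ka}. A small instance is
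\[
m_a=w_2^2,\quad m_b=w_1w_4,\quad m_c=w_3^2,\quad m_{ab}=w_2w_4,\quad m_{bc}=w_1w_3 .
\]
If we add $w_1^2$ and $w_4^2$, the quotient ring is a cube $N$. Its monomial basis consists of the faces of the path with edges $12$, $23$ and $34$.

Let $f=\sum b_jw_j^2$ with all $b_j\ne0$. The path is contractible, so $h_f(N)=0$ by Lemma~\ref{lem:cube}. The twisted differential preserves the multidegree modulo $2$. In the multidegrees that are odd in $w_1,w_4$ and even in $w_2,w_3$, the Koszul homology of $N$ is spanned by the two classes
\[
[w_1e_4]\qquad\text{and}\qquad[w_2w_3e_1e_2e_3e_4].
\]
Their homological degrees are $1$ and $4$, so no product with a class of degree one can cancel them. They are cancelled by the ternary Massey product, which expresses that the two ends of the path are connected.

In Section~\ref{sec:monomial} we have a loop rather than a path, and we compare the two ways around it. For pairwise coprime generators the comparison cannot depend on the coefficients, since these can be rescaled independently. The relation $(x_1x_2)(x_3x_4)=(x_2x_3)(x_4x_1)$ leaves one ratio that survives rescaling, and Lemma~\ref{lem:loop} makes this ratio a monodromy.

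In Theorem~\ref{thm:central} something similar happens with the bracket in place of the product. For $w=1$, the syzygy \eqref{eq:syzygy} would contribute the quadratic term $y_1T$ to the minimal model. The factor $w$ makes this term cubic. The bracket then no longer detects it, but it still obstructs the deformation.

\section{Remarks and Questions}\label{sec:remarks}

\subsection{The linear factor}
Our results describe $\V(R)$ as $R$ varies and the number of generators is allowed to grow. They do not classify the varieties that occur for a fixed number of generators, nor the varieties of the modules over a fixed ring.

\begin{question}
Given a cone $V$, what is the least $m$ for which $V\times\Aff^m$ is the support variety of a ring?
\end{question}

\subsection{Rings with a trivial product}
The rings in Theorem~\ref{thm:monomial} have many nonzero products in their Koszul homology. Golod rings other than hypersurfaces have full support, but by \cite{Ka} a trivial product does not force the Golod property.

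\begin{question}
Suppose that $R$ is not a hypersurface and that the product on its Koszul homology is trivial. Can higher Massey products alone make $\V(R)$ a proper subvariety of $\Aff^n$?
\end{question}

\end{document}
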